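\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\title{Amenability via an almost superharmonic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{{\mathbf E}}
\newcommand{\pr}{{\mathbf P}}
\newcommand{\AG}{\mathsf{AG}}
\newcommand{\SG}{\mathsf{SG}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Bartholdi and
Vir\'ag that random walk on the basilica group has zero speed, so that
the group is amenable. The proof is an induction on one explicit
formula. It also yields their bounds on the heat kernel and the rate of
escape, with absolute constants.
\end{abstract}

\section{Introduction}

By the criterion of \cite{kesten}, a finitely generated group is
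amenable exactly when the return probabilities of its simple random
walk, at even times, do not decay exponentially. \cite{bv} used random
walks to show that the class $\AG$ of amenable groups is larger than
the class $\SG$ built from groups of subexponential growth by forming
subgroups, quotients, extensions and direct limits. Their example is
the basilica group $G$, which \cite{gz} had shown to lie outside $\SG$.
The purpose of this note is to simplify the proof of their theorem.

Let $T$ be the rooted tree of finite words in $\{0,1\}$, with $\Aut(T)$
acting on the right. Write $\eps$ for the automorphism that changes the
first letter of a word. For $x,y\in\Aut(T)$, write $(x,y)$ for the
automorphism $0v\mapsto 0v^x$, $1v\mapsto 1v^y$, so that
$(x,y)\eps=\eps(y,x)$. The basilica group is $G=\langle a,b\rangle$,
where
$$
a=(1,b),\qquad b=(1,a)\eps .
$$
Let $|\cdot|$ be the word length with respect to $a^{\pm1},b^{\pm1}$.
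Let $\mu$ be any symmetric probability measure on these four elements,
and let $Z_n$ be the product of the first $n$ terms of a sequence of
independent samples from $\mu$.

\begin{theorem}[Bartholdi and Vir\'ag]\label{t.speed}
Almost surely, $|Z_n|/n\to0$.
\end{theorem}

Consequently $G$ is amenable, and $\SG\ne\AG$. Bartholdi and Vir\'ag
also obtained the exponents $2/3$ for the heat kernel and $5/6$ for the
rate of escape, by refining their argument with large deviation
estimates. Here these exponents require no refinement, and the
constants do not depend on $\mu$.

\begin{theorem}\label{t.quant}
For all $n\ge1$ we have
$\pr(Z_{2n}=1)\ge e^{-8n^{2/3}}$ and $\ev|Z_n|^2\le16\,n^{5/3}$.
\end{theorem}

In Section \ref{s.f} we write down functions $f$ on $G$ with
$\sum e^{-f}\le1$ whose second differences along $a$ and $b$ have
arbitrarily small positive upper bounds. The first property makes
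$\ev f(Z_n)$ an upper bound for the entropy of $Z_n$, and the second
makes it grow slowly. Both theorems follow in Section \ref{s.rw}. They
use one general fact about random walks, the Varopoulos--Carne
inequality, whose short proof we recall. Section \ref{s.gen} is not
needed for the theorems; it shows that a similar formula produces
F{\o}lner sets, and treats some related groups.

The proof of \cite{bv} constructs a new norm on $G$ from the word
lengths of the actions on subtrees, observes the walk on each half of
$T$ along a sequence of stopping times, and compares speeds by the
subadditive ergodic theorem. The shortest argument for zero speed that
we know in the literature is the ``M\"unchhausen trick'' of \cite{k05};
see also \cite{k09}. It replaces the norm by asymptotic entropy, but
one still has to induce a walk on a subtree, identify its law, and
control the asymptotic entropy under projection and random change of
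time. That method was extended by \citet*{bkn} and \citet*{aav}.
\citet*{aamv} and \citet*{mnz} treat many more groups and measures,
using potential theory on Schreier graphs. Other proofs of amenability,
which do not address the speed, are due to \cite{brieussel} and
\citet*{jns}.

The proof below has no induced walks, stopping times, Schreier graphs
or ergodic theorems. From \cite{bv} we keep the idea of adding up
lengths over subtrees, and from \cite{k05} and \cite{bkn} the idea of
bounding the entropy. Our identity \eqref{e.key} is a pointwise
counterpart of the change of weights $(1,r)\mapsto(r/2,1)$ found by
Bartholdi and Vir\'ag. The average in \eqref{e.def} is the harmonic
interpolation that underlies their use of the series law, and the Schur
complements of \cite{gn}. What appears to be new is to apply this
interpolation to a length function, and to observe that it preserves
the bound on $\sum e^{-f}$.

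\section{An almost superharmonic function}\label{s.f}

Every $g\in\Aut(T)$ has a unique expression $g=\eps^i(x,y)$, with $i$
taken modulo $2$. From the definition of $a$ and $b$,
\begin{equation}\label{e.mult}
ga^{\pm1}=\eps^i(x,yb^{\pm1}),\qquad
gb=\eps^{i+1}(ya,x),\qquad
gb^{-1}=\eps^{i+1}(y,xa^{-1}).
\end{equation}
In particular, $x,y\in G$ whenever $g\in G$. Define functions $f_k$ on
$G$ by $f_0(g)=2|g|+1$ and
\begin{equation}\label{e.def}
f_{k+1}(g)=\frac{f_k(x)+f_k(xa^{-1})}{2}+f_k(y)+1 .
\end{equation}
For $s\in\{a,b\}$ write $\Delta_sf(g)=f(gs)+f(gs^{-1})-2f(g)$.

\begin{lemma}\label{l.f}
For all $k\ge0$,
\begin{itemize}
\item[\rm(i)] $\Delta_af_{2k}\le4/2^k$ and $\Delta_bf_{2k}\le4/2^k$
everywhere on $G$;
\item[\rm(ii)] $\sum_{g\in G}e^{-f_k(g)}\le1$;
\item[\rm(iii)] $f_k(1)\le4\cdot2^k-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{e.mult},
\begin{align*}
f_{k+1}(ga^{\pm1})&=\tfrac12\bigl(f_k(x)+f_k(xa^{-1})\bigr)+f_k(yb^{\pm1})+1,\\
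f_{k+1}(gb)&=\tfrac12\bigl(f_k(ya)+f_k(y)\bigr)+f_k(x)+1,\\
f_{k+1}(gb^{-1})&=\tfrac12\bigl(f_k(y)+f_k(ya^{-1})\bigr)+f_k(xa^{-1})+1.
\end{align*}
In both second differences the terms containing $x$ cancel, leaving
\begin{equation}\label{e.key}
\Delta_af_{k+1}(g)=\Delta_bf_k(y),\qquad
\Delta_bf_{k+1}(g)=\tfrac12\,\Delta_af_k(y).
\end{equation}
So two steps of the recursion halve any common upper bound on the
second differences. For $f_0$, the triangle inequality gives the
bound $4$.

(ii) At most $4^m$ elements have length $m$, so for $k=0$ the sum is at
most $\sum_{m\ge0}4^me^{-2m-1}=e/(e^2-4)<1$. Since $g$ is determined by
$i$, $x$ and $y$, convexity of the exponential and induction give
$$
\sum_{g\in G}e^{-f_{k+1}(g)}
\le\frac2e\,\sum_{x\in G}\frac{e^{-f_k(x)}+e^{-f_k(xa^{-1})}}{2}\,
\sum_{y\in G}e^{-f_k(y)}\le\frac2e<1 .
$$

(iii) Let $m_k$ be the largest value of $f_k$ at the three elements
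$1=(1,1)$, $a^{-1}=(1,b^{-1})$ and $b^{-1}=\eps(1,a^{-1})$. Then
$m_0=3$, and $m_{k+1}\le2m_k+1$ by \eqref{e.def}.
\end{proof}

\section{Entropy and speed of random walks on $G$}\label{s.rw}

Let $p_n(g)=\pr(Z_n=g)$, and let $H_n=-\ev\log p_n(Z_n)$ be the entropy
of $Z_n$.

\begin{proposition}\label{p.ent}
For all $n\ge1$ we have $H_n\le8n^{2/3}-1$.
\end{proposition}

\begin{proof}
Choose $k$ with $2^k\le n^{1/3}<2^{k+1}$, and put $f=f_{2k}$. By
Jensen's inequality and Lemma \ref{l.f}(ii),
$$
H_n-\ev f(Z_n)=\ev\log\frac{e^{-f(Z_n)}}{p_n(Z_n)}
\le\log\sum_{g\in G}e^{-f(g)}\le0 .
$$
As $\mu$ is symmetric, a step from $g$ changes $f$ on average by
$\mu(a)\Delta_af(g)+\mu(b)\Delta_bf(g)$. This is at most $2/2^k$ by
(i), since $\mu(a)+\mu(b)=1/2$. Together with (iii) we get
\[
H_n\le\ev f(Z_n)\le4\cdot4^k-1+2n/2^k\le8n^{2/3}-1 .\qedhere
\]
\end{proof}

To pass from entropy to distance we use, as is standard, the inequality
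of \cite{varopoulos} and \cite{carne}. It holds for any symmetric
random walk on a group whose steps have word length at most $1$:
\begin{equation}\label{e.vc}
p_n(g)\le2e^{-|g|^2/(2n)} .
\end{equation}
Here is Carne's proof. Let $P$ be the transition operator, a
self-adjoint contraction of $\ell^2(G)$. Let $Q_j$ be the Chebyshev
polynomial, $Q_j(\cos\theta)=\cos j\theta$, and let $S_n$ be simple
random walk on $\mathbb Z$. From $\cos^n\theta=\ev\cos(S_n\theta)$ we
get $P^n=\ev Q_{|S_n|}(P)$. The $(1,g)$ entry of $Q_j(P)$ vanishes for
$j<|g|$, because $Q_j$ has degree $j$. It is always at most $1$,
because $|Q_j|\le1$ on $[-1,1]$. Thus $p_n(g)\le\pr(|S_n|\ge|g|)$, and
Hoeffding's inequality gives \eqref{e.vc}.

\begin{proof}[Proof of Theorems \ref{t.speed} and \ref{t.quant}]
Take logarithms in \eqref{e.vc}, put $g=Z_n$, and take expectations.
With Proposition \ref{p.ent} this gives
$$
\ev|Z_n|^2\le2n(H_n+\log2)\le16\,n^{5/3}.
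$$
Hence $\ev\sum_{m\ge1}(|Z_{m^4}|/m^4)^2\le16\sum_{m\ge1}m^{-4/3}<\infty$,
and $|Z_{m^4}|/m^4\to0$ almost surely. For $m^4\le n<(m+1)^4$ we have
$|Z_n|\le|Z_{m^4}|+15m^3$, so $|Z_n|/n\to0$ almost surely.

Finally, by symmetry and Jensen's inequality,
\[
\pr(Z_{2n}=1)=\sum_{g\in G}p_n(g)^2=\ev\,p_n(Z_n)\ge e^{-H_n}
\ge e^{-8n^{2/3}} .\qedhere
\]
\end{proof}

\section{F{\o}lner sets and generalizations}\label{s.gen}

If only amenability is wanted, the average in \eqref{e.def} can be
replaced by a union. The resulting construction is in the spirit of the
recursive F{\o}lner sets of \cite{brieussel} for directed groups.
Define finite subsets of $\Aut(T)$ by $A_0=\{1\}$ and
$$
A_{k+1}=\{\eps^i(x,y)\,:\,i\in\{0,1\},\ x\in A_k\cup A_ka,\ y\in A_k\}.
$$

\begin{proposition}
For $s\in\{a,b\}$ and $k\ge0$ we have
$\#(A_{2k}s\setminus A_{2k})=\#A_{2k}/(k+1)$.
\end{proposition}

\begin{proof}
Let $\alpha_k$ and $\beta_k$ be the proportions of $g\in A_k$ with
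$ga\notin A_k$ and with $gb\notin A_k$, so that $\alpha_0=\beta_0=1$.
Let $g=\eps^i(x,y)\in A_{k+1}$. By \eqref{e.mult}, we have
$ga\notin A_{k+1}$ exactly when $yb\notin A_k$, and $gb\notin A_{k+1}$
exactly when $x\notin A_k$. Since $\#(A_k\cup A_ka)=(1+\alpha_k)\#A_k$,
$$
\alpha_{k+1}=\beta_k,\qquad \beta_{k+1}=\alpha_k/(1+\alpha_k).
$$
So two steps increase both $1/\alpha_k$ and $1/\beta_k$ by $1$.
\end{proof}

Right multiplication by $a$ and $b$ preserves each coset $hG$ in
$\Aut(T)$. Averaging over cosets, we find $h$ such that the subset
$F=G\cap h^{-1}A_{2k}$ of $G$ is nonempty and satisfies
$\#(Fa\setminus F)+\#(Fb\setminus F)\le2\,\#F/(k+1)$. This is
F{\o}lner's condition for $G$.
\bigskip

\noindent{\bf Generalizations.} The cancellation in \eqref{e.key} has
two causes: the generator that fixes the first level leaves the
coordinate $x$ alone, and the other generator and its inverse move the
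two averaged points $x$ and $xa^{-1}$ into the second coordinate. The
proof is therefore tied to the generating set, and it does not recover
the theorem of \cite{aamv} on arbitrary finitely supported symmetric
measures. It does apply to the further examples given by \cite{bv}.
\bigskip

\noindent{\bf Example.} Fix $d\ge2$, and take the generators
$a_j=(1,a_{j+1})$ for $1\le j<d$ and $a_d=(1,a_1)\eps$. Start from
$f_0(g)=|g|\log(4d)+1$, so that $\sum e^{-f_0}\le2/e$, and use
\eqref{e.def} with $a_1$ in place of $a$. The computation of Lemma
\ref{l.f}(i) gives
$$
\Delta_{a_j}f_{k+1}(g)=\Delta_{a_{j+1}}f_k(y)\quad(j<d),\qquad
\Delta_{a_d}f_{k+1}(g)=\tfrac12\,\Delta_{a_1}f_k(y),
$$
so the bound on second differences is halved every $d$ steps. Part (ii)
is unchanged. The proof of (iii), applied to
$1,a_1^{-1},\ldots,a_d^{-1}$, gives $f_k(1)=O(2^k)$. For every
symmetric measure on the $a_j^{\pm1}$, the function $f_{dk}$ therefore
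shows that $H_n=O(2^{dk}+n/2^k)$, with a constant depending only on
$d$. Taking $2^k$ of order $n^{1/(d+1)}$ gives $H_n=O(n^{d/(d+1)})$. As
in Section \ref{s.rw}, with $m^{d+2}$ in place of $m^4$, the speed is
zero and $\pr(Z_{2n}=1)\ge\exp(-c_d\,n^{d/(d+1)})$.

\end{document}
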